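# A short proof of the existence of Verdier stratifications in o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Ta Lê Loi's theorem that sets definable in an o-minimal structure on the real field admit Verdier stratifications. In each transverse disc of radius $t$ we choose a point where the tangent space is nearly worst. The chosen point is piecewise convex or concave in each variable, so its derivative is $O(t)$, and this gives Verdier's condition. No wing lemma, limit of tangent spaces or asymptotic analysis is needed. The same method gives $(w_f)$-stratifications in polynomially bounded structures, directly from the definition of polynomial boundedness.

## 1. Introduction

Fix an o-minimal structure on $(\mathbb R,+,\cdot)$. For linear subspaces $E,E'$ of $\mathbb R^n$ put
$$\delta(E,E')=\sup\{\operatorname{dist}(v,E') : v\in E,\ |v|\le 1\}\in[0,1].$$
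Projecting $v$ onto $E'$ shows that $\delta(E,E'')\le\delta(E,E')+\delta(E',E'')$.

A pair $(Y,X)$ of $C^1$ submanifolds of $\mathbb R^n$ satisfies *Verdier's condition* (w) at $a\in Y$ if there is a constant $C$ such that
$$\delta(T_{x'}Y,T_xX)\le C|x-x'|\qquad\text{for all } x\in X,\ x'\in Y \text{ near } a. \tag{w}$$

A *$C^p$ stratification* of $\mathbb R^n$ is a finite partition into connected definable $C^p$ submanifolds, called strata, such that the frontier $\overline X\setminus X$ of each stratum $X$ is a union of strata.

**Theorem 1** (Loi [L, Theorem 1.3]). *Let $p\ge1$ be an integer and let $A_1,\dots,A_m\subset\mathbb R^n$ be definable. There is a $C^p$ stratification of $\mathbb R^n$ such that each $A_i$ is a union of strata, and every pair of strata $(Y,X)$ with $Y\subset\overline X\setminus X$ satisfies* (w) *at every point of $Y$.*

### Previous proofs

For subanalytic sets the theorem is due to Verdier [V], who used resolution of singularities. Łojasiewicz, Stasica and Wachta [ŁSW] used Puiseux's theorem instead. Neither tool is available in a general o-minimal structure.

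The simplest proof I know in full generality is Loi's. It is still the reference in recent work such as [NVV], and its $p$-adic and motivic analogues [CCL, F] follow its plan. Loi supposes that (w) fails on an open part of $Y$, and reaches a contradiction using two lemmas.

* The *wing lemma* [L, Lemma 1.7] is used to produce a family of arcs ending on $Y$ along which the Verdier ratio tends to infinity. Its proof compares closures with fibrewise closures, selects arcs, and reparametrizes them by distance.
* A *lemma on derivatives of bounded families* [L, Lemma 1.8] shows that this is impossible. Its proof is another argument by contradiction, in which pointwise divergence is made uniform by the monotonicity theorem.

Two other approaches cover only part of Theorem 1. The geometric proof of Nguyen, Trivedi and Trotman [NTT] gives the weaker Whitney conditions. Lipschitz stratifications [NV, HY] satisfy (w), but their construction requires a polynomially bounded (or power-bounded) structure.

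### What is new

The theorems in this paper are Loi's. What is new is the proof: both lemmas, and the argument by contradiction that joins them, are replaced by the few lines proving Lemma 2 below. There are two changes.

1. We select a nearly *worst* point in each disc of radius $t$. A bound at that point is a bound on the whole disc. So we never need to know that bad points accumulate on $Y$, or that they lie on arcs.
2. We bound the derivative of the selection, for each fixed $t$, by comparing it with two chords. The constant is explicit and independent of $t$, so there is no limit to make uniform.

Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 applies the method to Loi's second existence theorem, on $(w_f)$, and removes its dependence on Miller's theorem on uniform asymptotics [M]. Section 5 recalls why (w) implies Whitney's condition.

The separate ingredients are known. The chord inequality (1) is the simplest case of an inequality of Gromov, used for Whitney extension in [KPaw, PR]. Definable selection of nearly extremal points occurs in proofs of the Yomdin–Gromov lemma, for example in [PW]. Bounding $\delta$ by the derivative of a section is as in [L]. The final induction on dimension is standard [ŁSW, L].

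## 2. Tools

Sets given by first-order formulas in definable data are definable. In particular, closures, derivatives, tangent spaces and finite suprema are definable. We use three textbook facts; see [D, Chapters 3, 4, 6, 7] or [DM, §4].

* **Cell decomposition.** Given finitely many definable subsets of $\mathbb R^n$ and definable maps on them, there is a finite cylindrical decomposition of $\mathbb R^n$ into $C^p$ cells such that each set is a union of cells and each map is $C^p$ on each cell in its domain. In particular, a definable set has finitely many connected components, and they are definable.
* **Choice.** A definable family of nonempty sets has a definable selection.
* **Dimension.** If $A\neq\emptyset$ is definable, then $\dim(\overline A\setminus A)<\dim A$. Hence $\dim\overline A=\dim A$.

A *cube* is a nonempty open cube $Q\subset\mathbb R^k$ with sides parallel to the axes. We write $Q'$ for the concentric cube of half the side. Thus, if $Q$ has side $4r$, then $y\pm re_i\in Q$ for all $y\in Q'$. A *strip* is a set $Q\times(0,\varepsilon)$ with $\varepsilon>0$.

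**Shrinking.** *Given finitely many definable subsets of a strip and definable maps on it, there is a smaller strip which lies in or misses each of the sets, and on which the maps are $C^2$.*

Indeed, take a $C^2$ cell decomposition adapted to the strip and to these data. Over an open cell $D\subset Q$, the lowest cell in the strip is $\{(y,t):y\in D,\ 0<t<\beta(y)\}$ with $\beta$ continuous and positive. This cell contains a strip. By shrinking a second time, we can also give constant sign ($+$, $-$ or $0$) to finitely many definable expressions in the derivatives of the maps.

**The chord inequality.** If $g$ is $C^2$ on $[-r,r]$ and $g''$ has constant sign, then $g'(0)$ lies between the slopes of the chords over $[-r,0]$ and $[0,r]$. Hence
$$r\,|g'(0)|\le\max_\pm|g(\pm r)-g(0)|. \tag{1}$$

## 3. Proof of Theorem 1

**Lemma 2.** *Let $U\subset\mathbb R^k$ be a cube, and let $S\subset U\times\mathbb R^l$ and $q:S\to[0,1]$ be definable. Suppose that*
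$$q(y,u(y))\le\|Du(y)\| \tag{2}$$
*for every $C^1$ map $u$ that is defined on a cube and has its graph in $S$. Then there are a cube $B\subset U$ and a constant $C$ such that $q(y,z)\le C|z|$ for all $(y,z)\in S$ with $y\in B$.*

*Proof.* Extend $q$ by $0$ outside $S$. For $(y,t)\in U\times(0,1)$, choose definably a point $u(y,t)$ of the disc $\{|z|\le t\}$ at which $q(y,\cdot)$ is at least half its supremum over that disc.

Shrink to a strip $Q\times(0,\varepsilon)$ on which $u$ is $C^2$, each $\partial^2u_j/\partial y_i^2$ has constant sign, and $(y,u(y,t))$ is either always or never in $S$. In both cases $q(y,u(y,t))\le\|D_yu(y,t)\|$: by (2) in the first case, and because the left side is $0$ in the second.

Let $Q$ have side $4r$ and put $B=Q'$. Since $|u|\le t$, inequality (1) gives $|\partial u_j/\partial y_i|\le 2t/r$ on $B\times(0,\varepsilon)$. So for $y\in B$ and $|z|<t<\varepsilon$,
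$$q(y,z)\le 2\,q(y,u(y,t))\le 2\,\|D_yu(y,t)\|\le\frac{4\sqrt{kl}}{r}\,t.$$
Taking the infimum over $t$ proves the claim for $|z|<\varepsilon$. For $|z|\ge\varepsilon$ we have $q\le1\le|z|/\varepsilon$. ∎

**Proposition 3.** *Let $X,Y$ be definable $C^1$ submanifolds of $\mathbb R^n$. The set of points at which $(Y,X)$ satisfies* (w) *is definable, open and dense in $Y$.*

*Proof.* The set is definable and open by the form of (w). We prove density.

Every nonempty open subset of $Y$ contains an open piece which, after a permutation of coordinates, is the graph of a definable map $\varphi:U\to\mathbb R^l$ on a cube $U\subset\mathbb R^k$. Passing to a smaller cube, we may assume that $\varphi$ is $C^2$, and that $\varphi$ and $D\varphi$ are $L$-Lipschitz for some $L$. Put
$$\hat y=(y,\varphi(y)),\qquad \Phi(y,z)=(y,\varphi(y)+z),\qquad S=\Phi^{-1}(X),$$
and define $q(y,z)=\delta(T_{\hat y}Y,\,T_{\Phi(y,z)}X)$ on $S$.

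Let $u$ be a $C^1$ map with graph in $S$. A vector of $T_{\hat y}Y$ of length at most $1$ has the form $w=(v,D\varphi(y)v)$ with $|v|\le1$. The vector $w+(0,Du(y)v)$ is tangent to $X$ at $\Phi(y,u(y))$. Thus (2) holds, and Lemma 2 gives $B$ and $C$.

Now let $y,y'\in B$ and $x=\Phi(y,z)\in X$, and put $\rho=|x-\hat y'|$. Then $|y-y'|\le\rho$ and $|z|\le(1+L)\rho$. Therefore
$$\delta(T_{\hat y'}Y,T_xX)\le\delta(T_{\hat y'}Y,T_{\hat y}Y)+q(y,z)\le L|y-y'|+C|z|\le\bigl(L+C(1+L)\bigr)\rho. \tag{3}$$
So (w) holds at every point of the graph of $\varphi$ over $B$. ∎

*Proof of Theorem 1.* We construct closed definable sets $\mathbb R^n=Z_n\supset\dots\supset Z_{-1}=\emptyset$ with $\dim Z_d\le d$, and partition each $Z_d\setminus Z_{d-1}$ into strata of dimension $d$.

Suppose that $Z_d$ and the strata outside it, called *old*, have been constructed. Partition $Z_d$ into $C^p$ cells, each of which lies in or misses each $A_i$ and the closure of each old stratum. For a cell $Y$ of dimension $d$, let $W_Y$ be the set of points at which $(Y,X)$ satisfies (w) for all old strata $X$. By Proposition 3 it is definable, open and dense in $Y$. For cells of smaller dimension put $W_Y=\emptyset$. Define
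$$Z_{d-1}=\text{the closure of }\ \bigcup_Y\,(\overline Y\setminus W_Y).$$
When $\dim Y=d$, the set $\overline Y\setminus W_Y$ is the frontier of $W_Y$. Hence $\dim Z_{d-1}<d$.

The new strata are the connected components of the sets $Y\setminus Z_{d-1}$. Each is an open subset of some $W_Y$. Each has its frontier in $Z_{d-1}$, because $Y\setminus Z_{d-1}=\overline Y\setminus Z_{d-1}$.

At the end we have a finite partition of $\mathbb R^n$ into connected definable $C^p$ submanifolds, and each $A_i$ is a union of them. The frontier of a $d$-dimensional stratum $X$ is $\overline X\cap Z_{d-1}$. By construction, every stratum in $Z_{d-1}$ lies in or misses $\overline X$, and satisfies (w) with $X$ at all its points. This proves both the frontier condition and (w). ∎

## 4. The strict Thom condition

The structure is *polynomially bounded* if for every definable $\mu:\mathbb R\to\mathbb R$ there is $N$ with $|\mu(s)|\le s^N$ for all large $s$.

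Let $f:A\to\mathbb R$ be continuous and definable, with $A\subset\mathbb R^n$. For a submanifold $X\subset A$ on which $f$ is $C^1$, write $K_xX=\ker d_x(f|_X)$. Condition $(w_f)$ is condition (w) with $K$ in place of $T$.

**Theorem 4** (Loi [L, Theorem 2.5]; Kurdyka and Parusiński [KPar] in the subanalytic case). *Suppose the structure is polynomially bounded. Then the stratification in Theorem 1 can be chosen so that $A$ is a union of strata, $f$ is $C^p$ and of constant rank on each of them, and every pair $(Y,X)$ of strata in $A$ with $Y\subset\overline X\setminus X$ satisfies $(w_f)$ at every point of $Y$.*

The hypothesis is necessary [L, Remark 2.3 and the note after Theorem 2.5]. It enters only through the next lemma. Loi obtains the corresponding estimate from [M, Proposition 5.2]. We obtain it by applying (1) to a logarithm.

**Lemma 5.** *Suppose the structure is polynomially bounded, and let $u$ be a definable map from a strip to $\mathbb R^l$. On some smaller strip, $u$ is $C^2$ and $\|D_yu\|\le C|u|$ for a constant $C$.*

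*Proof.* Since we may shrink repeatedly, it suffices to obtain $|\partial_ig|\le C|g|$ for one component $g$ of $u$ and one derivative $\partial_i=\partial/\partial y_i$.

Shrink to a strip $Q\times(0,\varepsilon)$, with $Q$ of side $4r$, on which $g$ is $C^2$ and both $g$ and $g\,\partial_i^2g-(\partial_ig)^2$ have constant sign. If $g=0$ there, we are done. Otherwise $\partial_i^2\log|g|$ has constant sign.

On $Q'\times(0,\varepsilon)$ put $\lambda=|\partial_ig/g|$. Let $M(y,t)$ be the largest among the two ratios $|g(y\pm re_i,t)/g(y,t)|$ and their reciprocals. The functions $\lambda$ and $M$ are definable, and (1) applied to $\log|g|$ gives $M\ge e^{r\lambda}$. If $\lambda$ were unbounded, then
$$\mu(s)=\inf\{M(y,t):\lambda(y,t)\ge s\}$$
would be a real-valued definable function with $\mu(s)\ge e^{rs}$ for all $s$. This contradicts polynomial boundedness. ∎

*Proof of Theorem 4.* Let $X,Y\subset A$ be definable $C^1$ submanifolds on which $f$ is $C^1$. The points near which $f|_Y$ has constant rank form a definable open dense subset of $Y$. The points at which $(Y,X)$ satisfies $(w_f)$ form a definable open subset, and it suffices to show that this subset is dense too.

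Indeed, we can then repeat the proof of Theorem 1, adding $A$ to the $A_i$ and choosing the cells in $A$ so that $f$ is $C^p$ on them. For each $d$-dimensional cell $Y\subset A$, we intersect $W_Y$ with the constant rank set and with the $(w_f)$ sets for all old $X\subset A$.

To prove density, take $U,\hat y,\Phi,S$ as in Proposition 3. Pass to a smaller cube on which $y\mapsto f(\hat y)$ is $C^2$ and of constant rank. The orthogonal projection onto $K_{\hat y}Y$ is then a $C^1$ function of $y$. After decreasing $U$ and increasing $L$, we have $\delta(K_{\hat y'}Y,K_{\hat y}Y)\le L|y-y'|$. On $S$ put
$$q(y,z)=\delta(K_{\hat y}Y,\,K_{\Phi(y,z)}X),\qquad F(y,z)=f(\Phi(y,z))-f(\hat y).$$

Inequality (2) holds for every $C^1$ map $u$ on a cube whose graph lies in a level set of $|F|$. To see this, note that $F(y,u(y))$ is then constant, by continuity. Differentiating it shows that
$$w=(v,D\varphi(y)v)\in K_{\hat y}Y\quad\Longrightarrow\quad w+(0,Du(y)v)\in K_{\Phi(y,u(y))}X.$$

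*The zero level.* Apply Lemma 2 to $S\cap\{F=0\}$. After decreasing $U$, we get $q\le C_0|z|$ on this set.

*The other levels.* For $(y,t)\in U\times(0,1)$ let
$$S_{y,t}=\{z:(y,z)\in S,\ |F(y,z)|=t\}.$$
Since $f$ is continuous at $\hat y$, this set is bounded away from $0$. So $q(y,z)/|z|$ is bounded on it. Choose definably $u(y,t)\in S_{y,t}$ at which this ratio is at least half its supremum, and put $u(y,t)=0$ if $S_{y,t}$ is empty.

Shrink to a strip $B\times(0,\varepsilon)$ on which the conclusion of Lemma 5 holds and $S_{y,t}$ is either always or never empty. Let $(y,z)\in S$ with $y\in B$ and $0<t:=|F(y,z)|<\varepsilon$. Then we are in the "never empty" case, so (2) applies to $u(\cdot,t)$, and
$$\frac{q(y,z)}{|z|}\le2\,\frac{q(y,u(y,t))}{|u(y,t)|}\le2\,\frac{\|D_yu(y,t)\|}{|u(y,t)|}\le2C.$$

Thus $q\le\max(C_0,2C)\,|z|$ whenever $y\in B$ and $|F|<\varepsilon$. By continuity of $f$, this covers all points of $X$ near any given point $\hat y_0$ with $y_0\in B$. Estimate (3), with $K$ in place of $T$, now gives $(w_f)$ at $\hat y_0$. ∎

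## 5. Whitney's condition

The stratification of Theorem 1 is also a Whitney stratification, because (w) implies Whitney's condition (b) for definable strata. This implication is due to Kuo [K] and Verdier [V], and in the o-minimal case to Loi [L, Proposition 1.10]. We recall the argument for completeness and claim no novelty for it. It uses curve selection and the monotonicity theorem [DM, 4.6 and 4.1].

Let $Y\subset\overline X\setminus X$ be strata. Condition (b) at $a\in Y$ says that
$$\operatorname{dist}\Bigl(\frac{x-y}{|x-y|},\,T_xX\Bigr)\to0\qquad\text{as } x\in X \text{ and } y\in Y \text{ tend to } a.$$

Suppose that (w) holds at $a$ and (b) fails. Curve selection gives $\eta>0$ and definable $C^1$ curves $x(t)\in X$, $y(t)\in Y$, tending to $a$ as $t\to0^+$, along which this distance is at least $2\eta$. Put $s=x-y$, so that $s\ne0$ and $s\to0$. By monotonicity, $s'\neq0$ for small $t$ and $s'/|s'|$ has a limit. Integrating $s'$ shows that $s/|s|$ has the same limit. Since $x'\in T_xX$ and $y'\in T_yY$, for small $t$ we get
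$$\eta|s'|\le\operatorname{dist}(s',T_xX)=\operatorname{dist}(y',T_xX)\le C\,|y'|\,|s|.$$
Hence $|(\log|s|)'|\le(C/\eta)|y'|$. The right side is integrable near $0$, because the coordinates of $y$ are monotone and bounded there. So $\log|s|$ is bounded near $0$, which contradicts $s\to0$.
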